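\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sp}{\mathbb{S}}

\title{Balanced 2-Neighborly Spheres with Arbitrarily Large Color Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zheng asked whether, for all $d\geq 4$ and $m\geq 5$, there is a balanced 2-neighborly $(d-1)$-sphere with $m$ vertices of each color. We construct such spheres for every $d\geq 6$: for all $m\geq 5$ if $d\notin\{7,9,11\}$, and for all sufficiently large $m$ otherwise. For $d=4,5$ we construct infinite families of balanced 2-neighborly manifolds, and we determine asymptotically the maximum face numbers of balanced spheres.
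\end{abstract}

\section{Introduction}

Sharp upper bounds on face numbers usually come from neighborly examples. The cyclic polytope plays this role for polytopes and spheres \cite{M,St}, and the spheres of Jockusch \cite{J} and of Novik and Zheng \cite{NZ} play it for centrally symmetric spheres.

Much less is known for the balanced complexes of Stanley \cite{St2}, that is, for $(d-1)$-dimensional complexes whose vertices are properly colored with $d$ colors. Such a complex is \emph{balanced $2$-neighborly} if any two vertices of different colors are adjacent. Suppose that each color set has size $m$. For $m=2$ the boundary of the cross-polytope is an example, and for $m=3$ Klee and Novik \cite{KN} found sphere bundles over the circle with this property. Zheng \cite{Z} constructed a sphere with $(d,m)=(4,4)$, and proved that there is exactly one for $(d,m)=(5,3)$ and none for $(d,m)=(4,3)$. As far as we know, no such sphere with $m\geq 5$ has been found in any dimension. Zheng asked whether they exist for all $d\geq 4$ and $m\geq 5$, and whether they can be polytopal \cite[Question 15]{Z}. Tam \cite{T} solved an algebraic relaxation of the case $d=4$.

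We answer the question for spheres for all but finitely many pairs $(d,m)$ with $d\geq 6$.

\begin{theorem}\label{main}
A balanced $2$-neighborly PL $(d-1)$-sphere with $m$ vertices of each color exists in each of the following cases:
\begin{enumerate}
\item $d\geq 6$ is even and $m\geq 4$;
\item $d\geq 13$ is odd and $m\geq 5$;
\item $d\in\{7,9,11\}$ and $m$ is sufficiently large.
\end{enumerate}
\end{theorem}

We do not settle the cases $d=4,5$, nor the question of polytopality. For $d=4,5$ we prove the following.
\begin{itemize}
\item There are balanced 2-neighborly triangulations, with $m$ vertices of each color, of $\Sp^2\times\Sp^1$ for all even $m\geq4$ and of $\Sp^3\times\Sp^1$ for all $m\geq 4$. The former maximize all face numbers among balanced 3-manifolds with $4m$ vertices.
\item The maximum number of facets of a balanced sphere with $n$ vertices is $\frac38n^2+O(n)$ in dimension 3 and $\frac45n^2+O(n)$ in dimension 4.
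\end{itemize}

The paper is organized as follows. Section 2 collects our tools. In Section 3 we describe $\Sp^{d-2}\times \Sp^1$ by a rule that resembles Gale's evenness condition. In Section 4 we transplant half of this manifold into a join of cycles, which settles even $d$. In Section 5 we add one more color. Section 6 deals with dimensions three and four.

\section{Basic tools}

We work in the PL category. A \emph{ridge} is a face of codimension one. A \emph{colored pair} is a pair of vertices of different colors. For pure complexes $B\subseteq\Delta$ of the same dimension, $\Delta-B$ is the complex generated by the facets of $\Delta$ that are not in $B$. A \emph{cell complex} is a regular cell complex whose cells are simplices; two of its faces may have the same vertex set.

We use the theory of regular neighborhoods \cite{RS} and the following standard facts.
\begin{enumerate}
\item[(P1)] If $B$ is an $n$-ball in an $n$-sphere $\Delta$, then $\Delta-B$ is a ball. Two $n$-balls that intersect in an $(n-1)$-ball lying in both boundaries form a ball \cite{RS}.
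\item[(P2)] A finite shellable cell complex in which each ridge lies in at most two facets is a sphere if each ridge lies in exactly two, and a ball otherwise \cite{DK,Bj}.
\item[(P3)] An orientation-preserving homeomorphism of a sphere is isotopic to the identity. In a closed manifold of dimension at least 4, homotopic simple closed curves have ambient isotopic regular neighborhoods \cite{RS}.
\end{enumerate}

All our shellings arise as follows.

\begin{lemma}\label{shell}
Let the facets of a finite pure cell complex be indexed by integer vectors, so that adjacent facets differ in one coordinate. Suppose that every face $\sigma$ lies in exactly one facet having no smaller neighbor that contains $\sigma$. Then every linear extension of the componentwise order is a shelling.
\end{lemma}
\begin{proof}
Every facet containing $\sigma$ descends to this distinguished facet, which is therefore the first one containing $\sigma$. So if a face of a facet $x$ lies in an earlier facet, then it lies in a smaller neighbor of $x$.
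\end{proof}

The next lemma adds a color. It formalizes the star-by-star gluing used for the 16-vertex sphere in \cite{Z}. Call a sequence $\Gamma_1,\dots,\Gamma_{m-1}$ of balanced simplicial $(d-2)$-spheres on a common colored vertex set \emph{monotone} if, for each $s\leq m-2$, the complex $C_s=\Gamma_s\cap \Gamma_{s+1}$ is a $(d-2)$-ball and equals $(\Gamma_1\cup\dots\cup \Gamma_s)\cap \Gamma_{s+1}$.

\begin{lemma}\label{color}
Let $m\geq3$ and let $\Gamma_1,\dots,\Gamma_{m-1}$ be monotone. Assume that each colored pair is an edge of some $\Gamma_s$ and that each $\partial C_s$ contains all vertices. Then there is a balanced $2$-neighborly $(d-1)$-sphere on these vertices together with $m$ vertices of a new color.
\end{lemma}
\begin{proof}
By (P1), $Y_s=(\Gamma_s-C_s)\cup(\Gamma_{s+1}-C_s)$ is a sphere. It contains all vertices. Start with the cone $z_0*\Gamma_1$ and attach the cones $z_s*Y_s$ for $s=1,\dots,m-2$. The $s$th cone meets the previous ones exactly in the ball $\Gamma_s-C_s$, so after it is attached we have a ball with boundary $\Gamma_{s+1}$. Finally attach $z_{m-1}*\Gamma_{m-1}$.
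\end{proof}

\section{Balanced $2$-neighborly $\Sp^{d-2}\times\Sp^1$}

Fix $d\geq 5$ and $1\leq\ell\leq m-3$. A \emph{sequence} is a map $x:\Z\to\Z$ with $x_{i+d}=x_i+\ell$. We identify it with the simplex $\{(i,x_i):i\in[d]\}$, where $(i,a)$ has color $i$. A face $\sigma$ of $x$ specifies $x$ on some residue classes modulo $d$. These positions are \emph{known} and the others are \emph{missing}.

A \emph{run} of $x$ is a maximal interval on which $x$ is weakly decreasing. We call $x$ \emph{admissible} if each run is either constant of even length, or of the form $(a+1,\dots,a+1,a,\dots,a)$ with both values present. Label the positions of a constant run $O,E,O,E,\dots$. In a nonconstant run, label the high positions $H$ and the low positions $L$. The labels that can occur at $i,i+1$ are as follows.
\[
\begin{array}{c|c|c|c|c}
\text{labels}& HL& HH,\ LL,\ OE& EO& LH,\ LO,\ EH\\ \hline
x_{i+1}-x_i&-1&0&\geq 0&\geq 1
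\end{array}
\]

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $x$ is admissible, then
\begin{equation}\label{ineq}
x_j\geq x_i-1\quad\text{for all } i<j,
\end{equation}
and equality implies that $j$ has label $L$. In particular, $-1\leq x_j-x_i\leq \ell+1$ for $i<j<i+d$.
\item Let $d$ be even, and let $x_{i+1}-x_i\in\{0,-1\}$ for all $i$ of one parity. Then $x$ is admissible if and only if \eqref{ineq} holds.
\item Let $\nu(x)$ count the weakly increasing sequences $g$ with $g_i\in\{x_i-1,x_i\}$ for all $i$. Then $x$ is admissible if and only if $\nu(x)$ is odd.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 holds because the maxima of successive runs weakly increase. In part 2 all runs have even length, and \eqref{ineq} prevents a run from dropping by 2. For part 3, note that $g$ can be chosen independently on the runs of one period. There are $p+1$ choices on a constant run of length $p$, one on a run that drops by 1, and none on any other run.
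\end{proof}

\begin{lemma}\label{lower}
If $x$ is admissible and $i$ has label $H$ or $E$, then the entries at the positions $i+d\Z$ can be decreased so that the sequence stays admissible and the number of $H$'s in a period changes parity.
\end{lemma}
\begin{proof}
If $i$ is not first in its run, or if it is first and the rest of the run is constant of odd length, decrease $x_i$ by 1. Otherwise $i$ is first and the rest of its run is an allowed run. Then detach $i$ and its translates from their runs and append them to the preceding ones: the new value is $x_{i-1}$ if the preceding run is nonconstant, and $x_{i-1}-1$ if it is constant. In all cases an ascent can disappear only in front of a constant run of even length, and such a merger gives an allowed run.

If $i$ had label $E$, the odd number of positions before it in its run become $H$. If $i$ had label $H$, it loses that label, and the only possible new $H$'s fill a former constant run of even length.
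\end{proof}

An admissible $x\supseteq\sigma$ is \emph{minimal for $\sigma$} if every missing position has label $L$ or $O$. We call $\sigma$ \emph{exceptional} if $d$ is even, the missing positions form a nonempty set of integers of the same parity, and the known values weakly increase and are equal at adjacent positions.

\begin{lemma}\label{unique}
A nonempty face has at most two minimal sequences, and at most one unless it is exceptional.
\end{lemma}
\begin{proof}
Let $x$ be minimal for $\sigma$. All $H$'s are known, so by Lemma \ref{basic} a known position has label $L$ exactly when some earlier known position has a larger value. Hence $\sigma$ and the label at $i+1$ determine the label at $i$:
\begin{enumerate}
\item[(a)] It is $O$ if and only if $i+1$ has label $E$.
\item[(b)] If it is not $O$, then it is $L$ if and only if $i$ is missing or some earlier known position has a larger value.
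\item[(c)] Otherwise $i$ is known. Its label is $H$ if $i+1$ has label $L$, and $E$ if $i+1$ has label $O$. If $i+1$ has label $H$, then $i+1$ is known, and the label at $i$ is $H$ or $E$ according to whether $x_i=x_{i+1}$ or $x_i<x_{i+1}$.
\end{enumerate}
The labels and $\sigma$ determine $x$. So, by periodicity, two distinct minimal sequences $x,x'$ have different labels at every position. At some missing position, say, $x$ has $O$ and $x'$ has $L$.

Suppose that at $i+1$ the sequence $x$ has $O$ and $x'$ has $H$ or $L$. At $i$, neither has $O$ by (a), and neither has $L$, since by (b) both would. Thus $x$ has $E$ and $x'$ has $H$. At $i-1$ the sequence $x$ has $O$. If $x'$ had $E$ there, then $i-1$ and $i$ would both be known, with $x'_{i-1}<x'_i$ and $x_{i-1}=x_i$, which is absurd. So $x'$ has $H$ or $L$ at $i-1$.

By induction, the labels of $x$ alternate between $O$ and $E$, while $x'$ uses only $H$ and $L$. This rules out a third minimal sequence. It also shows that $d$ is even, that $x$ weakly increases, and that the missing positions have the same parity. Finally, all known positions have label $H$ in $x'$, so adjacent ones have equal values.
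\end{proof}

If $\sigma$ is exceptional, let $\mathcal F^+(\sigma)$ consist of its completions with $x_i\in\{x_{i+1},x_{i+1}+1\}$ at every missing $i$, and let $\mathcal F^-(\sigma)$ consist of those with $x_i\in\{x_{i-1}-1,x_{i-1}\}$. These two sets are different, and their members are admissible by Lemma \ref{basic}(2).

\begin{construction}
The reflection $(x_i)\mapsto(-x_{-i})$ preserves admissibility and exceptionality, and it exchanges $H$ with $L$ and $E$ with $O$. So by Lemmas \ref{lower} and \ref{unique}, a nonexceptional ridge of an admissible sequence lies in exactly two admissible sequences. An exceptional ridge $\sigma$ lies in exactly four, which form the pairs $\mathcal F^\pm(\sigma)$. Take one simplex for each admissible sequence, and glue each of these pairs along its ridge. Call the resulting cell complex $\widetilde M(d,\ell)$. Let $M=M(d,\ell,m)$ be its quotient by the translation $x\mapsto x+m$.
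\end{construction}

The neighbor of $x$ across position $i$ is smaller than $x$ exactly when $i$ has label $H$ or $E$. The cells of $\widetilde M$ with vertex set $\sigma\neq\emptyset$ correspond to the classes of admissible $x\supseteq\sigma$ under gluing at missing positions. Each class is finite by Lemma \ref{basic}(1), so it contains a minimal sequence. By Lemma \ref{unique}, a nonexceptional face gives one cell, and an exceptional face gives the two cells $\mathcal F^\pm(\sigma)$. In both cases each cell has a unique minimal facet. By Lemma \ref{shell} and (P2), the link of every nonempty cell is a sphere, so $\widetilde M$ is a manifold.

Since $[-1,\ell+1]$ contains at most $m$ integers, two faces that agree modulo $m$ are translates of each other. So only exceptional faces are repeated in $M$.

\begin{proposition}\label{bundle}
$M$ is homeomorphic to $\Sp^{d-2}\times\Sp^1$, with universal cover $\widetilde M$. For $i<j<i+d$, every integer in $[-1,\ell+1]$ occurs as $x_j-x_i$ for an admissible $x$.
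\end{proposition}
\begin{proof}
Let $U_a\subset\widetilde M$ be generated by the facets with $x_1\leq a$. Its vertex links are initial segments of lexicographic shellings, so it is a manifold with boundary. We claim that $\partial U_0$ is a sphere.

Consider a partial sequence $y$ that misses only the positions $1+d\Z$. At most one glued pair over $y$ has one member in $U_0$ and one outside, because for exceptional $y$ the values of $x_1$ in the two pairs have the form $\{c-\ell-1,c-\ell\}$ and $\{c,c+1\}$. So $y$ gives a facet of $\partial U_0$ exactly when $\sum\nu(x)$ is odd, where the sum is over the completions of $y$ with $x_1\leq 0$. In this sum each $g$ with $g_1<0$ is counted twice and each $g$ with $g_1=0$ once. Hence the sum has the parity of $\nu(\hat y)$, where $\hat y$ is the sequence of period $d+1$ obtained by filling the gap with the two entries $1,0$.

Thus $\partial U_0$ has the same facets as the link of the edge $\{(1,1),(2,0)\}$ in $\widetilde M(d+1,\ell)$. No face containing this edge is exceptional, so the link is a simplicial sphere. Its facets can be paired along ridges in only one way, and a closed manifold is determined by this pairing. The claim follows.

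By \eqref{ineq} for $\hat y$, the vertices of $\partial U_0$ have values in $[0,\ell+1]$, so $\partial U_0\cap\partial U_m=\emptyset$. Add the facets of $U_m-U_0$ to $U_0$ in lexicographic order. Each has both smaller and larger neighbors, so it is attached along a nonempty proper set of its ridges. Hence $U_m$ collapses to $U_0$, which lies in its interior, and so $U_m-U_0\cong\Sp^{d-2}\times[0,1]$. Therefore $M$ is the mapping torus of a homeomorphism of $\Sp^{d-2}$. The parity in Lemma \ref{lower} orients $M$, and (P3) gives the first assertion.

For the second, by cyclic symmetry we may assume that $i=1$ and $j\leq \lfloor d/2\rfloor+1\leq d-2$. The differences $0$ and $-1$ occur when $[d]$ is a single run. To get $u\in[1,\ell+1]$, place the run $(u,\dots,u,u-1)$ on $2,\dots,j+1$ and the run $(\ell+1,\dots,\ell+1,\ell)$ on $j+2,\dots,d+1$.
\end{proof}

For odd $d$ there are no exceptional faces, and we obtain the following.

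\begin{theorem}\label{oddmfd}
For odd $d\geq5$ and $m\geq4$, the complex $M(d,m-3,m)$ is a balanced $2$-neighborly triangulation of $\Sp^{d-2}\times\Sp^1$ with $m$ vertices of each color.
\end{theorem}

\section{Spheres with an even number of colors}

Let $d=2r\geq6$, let $q\geq0$, and assume that $\ell=m-3-q\geq1$. For $j\in[r]$, let $Z_j$ be the $2m$-cycle on $\{2j-1,2j\}\times\Z_m$ whose edge number $t\in\Z_{2m}$ is
\[
\{(2j-1,\lceil t/2\rceil),\ (2j,\lfloor t/2\rfloor)\}.
\]
The join $J=Z_1*\dots*Z_r$ is a balanced sphere with facets indexed by $(t_1,\dots,t_r)\in\Z_{2m}^r$. An \emph{arc} is a path in some $Z_j$ with edges $t,t+1,\dots,t'$, where $t<t'$ are both odd. Its \emph{chord} is the pair of its endpoints. The arc and its chord are \emph{short} if $t'-t\leq2q$. Thus $Z_j$ has $qm$ short chords, namely the pairs $\{(2j-1,a),(2j,a-k)\}$ with $2\leq k\leq q+1$.

For $t\in\Z^r$ put $t_{j+r}=t_j+2\ell$, and define
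\[
\Lambda=\{t\in\Z^r:\ \lfloor t_j/2\rfloor\geq\lceil t_i/2\rceil-1\text{ for all integers }i<j\}.
\]
By Lemma \ref{basic}(2), $\Lambda$ indexes the admissible sequences that reduce to facets of $J$. Let $R\subset J$ be generated by these facets. For $t\in\Lambda$ and $1\leq i<j\leq r$ we have
\begin{equation}\label{band}
-2\leq t_j-t_i\leq 2\ell+2=2m-2q-4,
\end{equation}
and equality on either side requires that $t_i$ and $t_j$ be even. In particular, a facet of $J$ with $t_i-t_j\in[3,2q+3]$ modulo $2m$ is not in $R$.

\begin{lemma}\label{torus}
The complex $R$ embeds in $M$ as a regular neighborhood of a curve that generates $\pi_1(M)$. Every face of $J$ that is the vertex set of a cell of $M$ belongs to $R$.
\end{lemma}
\begin{proof}
Let $I\subseteq\Z^r$ be a product of intervals such that $\Lambda\cap I$ is finite and nonempty. This set is closed under componentwise minima, so it has a least element $u$. We claim that for any other $t\in\Lambda\cap I$, some coordinate $t_j>u_j$ can be decreased by 1 within $\Lambda$. If such a $t_j$ cannot be decreased, then it is even and $t_j/2=\lceil t_i/2\rceil-1$ for some $i<j$. Then $t_i>t_j$, and $t_i>u_i$ because $u\in\Lambda$. This cannot be repeated forever, since $t_i\to-\infty$ as $i\to-\infty$. The claim follows.

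The facets containing a given face are also cut out by a product of intervals. So by Lemma \ref{shell} and (P2), each such set $\Lambda\cap I$ generates a ball. Moreover, the members of $\Lambda$ containing a given face are connected by unit steps, and unit steps are gluings of $\widetilde M$. Hence $R$ embeds in $M$.

The part of $\Lambda$ with $t_1\leq0$ meets the part with $t_1\geq1$ in a ball $W$. Indeed, an odd coordinate can always be decreased, so the facets with $t_1=1$ generate the cone over $W$. The balls $W\subseteq\partial U_0$ and $W+m\subseteq\partial U_m$ are disjoint, and $R$ is obtained from the ball $\{1\leq t_1\leq 2m\}$ by identifying them. So $R$ is a ball with one 1-handle, and its core generates $\pi_1(M)$.

Finally, let $\sigma$ be a face of an admissible sequence that reduces to a face of $J$. If $2j-1$ and $2j$ are both known, then $x_{2j}-x_{2j-1}\in\{0,-1\}$ by Lemma \ref{basic}(1). If exactly one is known, copy its value to the other. Then fill each remaining position with the last value before it. This preserves \eqref{ineq}, so it gives a member of $\Lambda$ containing $\sigma$.
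\end{proof}

\begin{construction}
Let $\Sigma(r,m,q)$ be the union of $J-R$ and $M-R$, glued along $\partial R$.
\end{construction}

\begin{theorem}\label{even}
$\Sigma(r,m,q)$ is a balanced simplicial $(2r-1)$-sphere. A colored pair is an edge of it if and only if it is not a short chord.
\end{theorem}
\begin{proof}
By Proposition \ref{bundle}, Lemma \ref{torus} and (P3), the pair $(M,R)$ is homeomorphic to $(\Sp^{d-2}\times\Sp^1,\ D\times\Sp^1)$, where $D$ is a hemisphere. So there is a homeomorphism $M-R\to R$ that fixes $\partial R$ pointwise, and hence $\Sigma\cong J$.

If $\sigma$ is exceptional, then one of the sets $\mathcal F^\pm(\sigma)$ consists of all facets of $J$ that contain $\sigma$. The corresponding cell is interior to $R$. Hence $M-R$ is a simplicial complex. Suppose that a face of $J-R$ is also the vertex set of a cell of $M-R$. It lies in $R$ by Lemma \ref{torus}, and so in $\partial R$. It is therefore not exceptional, and its two copies are identified by the gluing. Thus $\Sigma$ is simplicial.

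Since $r\geq3$, an edge of $J$ leaves some coordinate $t_j$ free. We can choose this coordinate to violate \eqref{band}, so the edge lies in $J-R$. The remaining edges of $\Sigma$ are the edges of $M$ that are not in $J$. By Lemma \ref{basic} and Proposition \ref{bundle}, these are the pairs $\{(2j-1,a),(2j,a+u)\}$ with $1\leq u\leq m-q-2$. Exactly the short chords are left out.
\end{proof}

Taking $q=0$ proves Theorem \ref{main}(1).

\section{Spheres with an odd number of colors}

We now take $q>0$ and use the short chords to build a monotone sequence. A \emph{move} is a pair $(B,X)$, where $B\subset J$ is a $(2r-1)$-ball, $X\supset B$ is a balanced $(2r-1)$-sphere on vertices of $J$, and every face of $X$ outside $B$ contains a short chord. To apply the move is to replace $B$ with the ball $X-B$. This is a variant of the cross-flips of \cite{IKN}.

A family of moves is \emph{independent} if the balls $B$ share no facet with $R$ or with each other, and no short chord lies in two of the spheres $X$. Independent moves can be applied to $\Sigma(r,m,q)$ one after another, because each $X$ meets the current sphere exactly in $B$. A deleted face never returns, so the resulting spheres form a monotone sequence, provided that no vertex is deleted.

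For a path $\alpha$, let $\hat\alpha$ be the cycle obtained by joining its endpoints. Short arcs $\alpha_j\subset Z_j$ give the \emph{box move} $(\alpha_1*\dots*\alpha_r,\ \hat\alpha_1*\dots*\hat\alpha_r)$. It creates $r$ chords. It deletes only faces with at least $r\geq 3$ vertices.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $q=1$, and let $A(s)$ be the arc with edges $2s+1,2s+2,2s+3$, where $s\in\Z_m$. Two such arcs share an edge only if their parameters differ by at most 1. As $m\geq5$, the complement of the $m$-cycle is Hamiltonian, so some permutation $\pi$ of $\Z_m$ satisfies $\pi(s+1)-\pi(s)\neq\pm1$ for all $s$. Consider the $m$ box moves on
\[
A(s)*A(s-2)*A(\pi(s))*A(s)*\dots*A(s),\qquad s\in\Z_m.
\]
They use every short chord once, and no two of the boxes share a facet. In each box $2\leq t_1-t_2\leq6$, with equality only for odd $t_1,t_2$. By \eqref{band} the moves are independent. Apply two of them, and then the remaining ones one at a time. This gives a monotone sequence of $m-1$ spheres, the last of which is balanced 2-neighborly. Each of its balls $C_s$ contains all vertices.

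Write $d-1=2r'+2r''$ with $r',r''\geq3$, and take such sequences $\Gamma'_s$ and $\Gamma''_s$ on disjoint sets of colors. Then $\Gamma'_s*\Gamma''_s$ is a monotone sequence with $C_s=C'_s*C''_s$. The boundary
\[
\partial C_s=(\partial C'_s*C''_s)\cup(C'_s*\partial C''_s)
\]
contains all vertices, so Lemma \ref{color} applies.
\end{proof}

For smaller $d$ we need moves each of which involves every vertex.

\begin{construction}\label{rods}
Fix $r\geq3$. A path has quadratically many arcs. So for a large constant $b\geq10$, the path with edges $1,\dots,2b$ contains $r$ vertex-disjoint subpaths, called \emph{zones}, with the following properties: each zone contains at least $2b$ arcs, and at least $2b$ arcs of the path contain all zones in their interior. Put $q=b(4rb+2)$, let $m$ be large, and let $n=\lfloor m/b\rfloor$. In each $Z_j$, mark $n$ consecutive copies of this path. Call them \emph{windows} and index them by $\Z_n$.

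Choose $m-2$ distinct pairs $(w,e)\in\Z_n\times[2b]$. For each pair we define a move that uses window $w-2je$ of $Z_j$. In that window, let $\alpha_j$ be the $e$th arc containing all zones in its interior, and for $i\neq j$ let $\beta_{ij}$ be the $e$th arc in zone $i$. All these arcs are short. Put $\gamma_i=Z_i-\alpha_i$. Let $P_i$ be the join of the paths $\beta_{ij}$ with $j\neq i$, and let $\hat P_i$ be the join of the cycles $\hat\beta_{ij}$. Define
\[
B_0=\alpha_1*\dots*\alpha_r,\quad X_0=\hat\alpha_1*\dots*\hat\alpha_r,\quad B_i=\gamma_i*P_i,\quad X_i=\hat\gamma_i*\hat P_i .
\]
The spheres $X_1,\dots,X_r$ are pairwise vertex-disjoint. Since $B_i\cap B_0=\partial\alpha_i*P_i$ is a ball of codimension one, $B=B_0\cup\dots\cup B_r$ is a ball. The intersection $X_i\cap X_0$ is the join of $P_i$ with the chord of $\alpha_i$, which is a ball of full dimension. Removing the interiors of these $r$ balls from $X_0\cup\dots\cup X_r$ leaves a sphere $X$.

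The pair $(B,X)$ is a move, and it creates $r$ chords in each $Z_j$. Every facet of $B$ has at most one coordinate outside the chosen windows. As $r\geq3$, no vertex star of $J$ lies in $B$. Since $B$ contains all vertices, so does $\partial B$.
\end{construction}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $d=2r+1$. We first check that the $m-2$ moves of Construction \ref{rods} are independent. Their chords are distinct. If $t_i$ and $t_j$, with $i<j$, lie in the windows of one move, then $t_i-t_j\in[3,2q]$ modulo $2m$, so the balls share no facet with $R$. For large $m$, two different moves use the same window in at most one cycle. So their parts $B_0\cup B_i$ share no facet, as these are confined to windows in $r-1\geq2$ cycles. For distinct $i,i'\in[r]$, a part $B_i$ and a part $B_{i'}$ use different zones in any third cycle. This proves independence.

We create the remaining short chords by box moves. Each $Z_j$ has $p=qm-r(m-2)$ unused short arcs. List them as $c_j(i)$, $i\in\Z_p$, in the order of their first edges. Since $r/q\leq1/400$, the arc $c_j(i)$ lies within $m/100$ of edge number $2mi/p$. Call two indices \emph{near} if their cyclic distance is at most $k=q(q+1)$. If $c_j(i)$ and $c_j(i')$ share an edge, then $i$ and $i'$ are near.

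Cut $\Z_p$ into 20 nearly equal intervals. Among the permutations $\pi$ that preserve each interval, choose one with the fewest \emph{bad} pairs, that is, pairs of distinct near indices with near images. Suppose that $i$ lies in a bad pair. At most $2(2k+1)^2$ indices $i'$ admit an $h$ such that either $h$ is near $i$ and $\pi(h)$ is near $\pi(i')$, or $h$ is near $i'$ and $\pi(h)$ is near $\pi(i)$. Choose any other $i'$ in the interval of $i$, and exchange $\pi(i)$ with $\pi(i')$. Now neither $i$ nor $i'$ lies in a bad pair, which contradicts minimality. So there are no bad pairs.

Put $a=\lfloor p/3\rfloor$ and consider the boxes
\[
c_1(i)*c_2(i-a)*c_3(\pi(i)-2a)*c_4(i)*\dots*c_r(i),\qquad i\in\Z_p.
\]
No two of them share a facet. In each box, $t_2-t_1$ and $t_3-t_2$ are within $m/6$ of $4m/3$ modulo $2m$. For a facet of $R$, \eqref{band} would then give $t_3-t_1>2m$, which \eqref{band} forbids. Also $t_1,t_2,t_3$ are pairwise far apart, whereas in the balls of Construction \ref{rods} two of them are at bounded distance. So all our moves together are independent.

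Let $\Gamma_1$ be obtained from $\Sigma(r,m,q)$ by all the box moves, and then apply the other $m-2$ moves one at a time. Every edge of $\Sigma$ lies in $\Gamma_1$, and every short chord lies in $\Gamma_{m-1}$. Each $\partial C_s$ is the boundary of a ball $B$ from Construction \ref{rods}, so it contains all vertices. Lemma \ref{color} completes the proof.
\end{proof}

\section{Dimensions three and four}

The case $d=4$ requires a different manifold.

\begin{construction}\label{cube}
Label the vertices of the 3-cube $0,\dots,7$ along the Gray code. Each square then has its vertices in increasing cyclic order. Select two opposite edges in each square as follows.
\[
\begin{array}{c|cccccc}
\text{square}&0123&4567&0167&2345&0347&1256\\ \hline
\text{edges}&01,23&45,67&07,16&25,34&03,47&12,56
\end{array}
\]
Every edge of the cube is selected exactly once.

Let $N\geq2$. We use the vertex set $\Z_{8N}$, where a vertex \emph{lies over} its residue modulo 8. The four colors are the four antipodal pairs of the cube. Over each edge $e$, the $2N$ vertices in cyclic order form a cycle $Z_e$. For a square $f$, let $T_f$ be generated by the quadruples of cyclically consecutive vertices among the $4N$ vertices over $f$. For $p\in\Z_{8N}$, let $\tau_p$ consist of the three vertices among $p+1,\dots,p+7$ that lie over neighbors of $p$. Let $\Theta$ be the union of the six complexes $T_f$ and all tetrahedra $\tau_p\cup\{p\}$ and $\tau_p\cup\{p+8\}$.

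If $e,e'$ are the selected edges of $f$, then $T_f$ lies in the 3-sphere $J_f=Z_e*Z_{e'}$. Let $\Delta_N$ be obtained from $\Theta$ by replacing every $T_f$ with $J_f-T_f$.
\end{construction}

\begin{theorem}\label{three}
$\Delta_N$ is a balanced $2$-neighborly triangulation of $\Sp^2\times\Sp^1$. It maximizes all face numbers among balanced closed $3$-manifolds with $8N$ vertices.
\end{theorem}
\begin{proof}
Put the vertices $p,\dots,p+7$ on the surface of the cube, and divide each square $a<b<c<c'$ by the diagonal $bc'$. Then $p$ has degree 3. The two tetrahedra on $\tau_p$ replace $p$ by $p+8$. After that, one tetrahedron of $T_f$ flips the diagonal in each of the three squares $f$ at this vertex, and we arrive at the corresponding surface for $p+1$. Since $N\geq2$, the faces created during a full period have distinct vertex sets. So $\Theta$ triangulates $\Sp^2\times\Sp^1$. Each $T_f$ is a solid torus around a fiber over the interior of $f$, and it has no interior edges. The cycles $Z_e$, for $e\subset f$, are longitudes of $T_f$ with the product framing.

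In $J_f$ the two selected longitudes are unknotted and have linking number $\pm1$. Hence $J_f-T_f$ is a solid torus, and the replacement is a $\pm1$ surgery on a fiber. Let $\epsilon_f=1$ if the increasing order on $f$ is counterclockwise, and $\epsilon_f=-1$ otherwise. Any two pairs $(J_f,T_f)$ and $(J_{f'},T_{f'})$ are isomorphic by a map that preserves the cyclic order of the vertices. This map respects the orientation of $\Theta$ exactly when $\epsilon_f=\epsilon_{f'}$. So $\Delta_N$ is a circle bundle over $\Sp^2$ with Euler number $\pm\sum\epsilon_f$. Direct each edge of the cube towards its larger endpoint. In the square $f$, the counterclockwise edges outnumber the clockwise ones by $2\epsilon_f$. Each edge is counted once in each way, so $\sum\epsilon_f=0$.

A face of $J_f$ outside $T_f$ either lies over a set that is contained in no other square, or is an edge over an unselected edge $e$ of $f$ and does not belong to $Z_e$. In both cases it occurs neither in $\Theta$ nor in another $J_{f'}$. Hence $\Delta_N$ is simplicial. Every colored pair lies over a diagonal or an unselected edge of some square $f$. It is then an edge of $J_f$, and so of $\Delta_N$.

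The last assertion follows from Tur\'an's bound on $f_1$ and the relations $f_2=2f_3=2(f_1-f_0)$.
\end{proof}

To pass to spheres we use a theorem of Izmestiev, Klee and Novik \cite[Theorem 3.1]{IKN}: if $K$ has dimension $d-1$, then every proper $d$-coloring of a subcomplex $K_0$ extends to a proper $d$-coloring of some subdivision of $K$ in which $K_0$ is not subdivided.

\begin{theorem}
Let $d\in\{4,5\}$. The maximum number of edges of a balanced $(d-1)$-sphere with $n$ vertices is $\frac{d-1}{2d}n^2+O(n)$. The maximum number of facets is $\frac38n^2+O(n)$ for $d=4$ and $\frac45n^2+O(n)$ for $d=5$.
\end{theorem}
\begin{proof}
The upper bound on edges is Tur\'an's. The statement on facets follows from the one on edges by the Dehn--Sommerville relations $f_3=f_1-f_0$ and $f_4=2f_1-6f_0+12$, respectively.

For the lower bound, take the manifolds of Theorems \ref{three} and \ref{oddmfd}. We first find a curve isotopic to $\{\mathrm{pt}\}\times\Sp^1$ that avoids all faces of codimension two and consists of a bounded number of segments, each inside a facet.

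For $d=4$, take a meridian of $T_f$ that avoids the vertices and crosses boundedly many edges of $\partial T_f$. It is a longitude of $J_f-T_f$, so it is isotopic to a fiber. Each edge of $\partial T_f$ lies in at most six facets on one of the two sides of this torus. Push the curve off each edge to such a side.

For $d=5$, let $x=(1,0,0,0,0)$. Changing $x_5$ to $\ell+1$ and then $x_1$ to $0$ turns $(x_i)$ into $(x_{i+1})$. So ten steps between adjacent facets lead from $x$ to $x+\ell$. The path
\[
10000,\ 10010,\ 10011,\ 10021,\ 10221,\ 11221,\ 21221,\ 21121,\ 21111
\]
leads from $x$ to $x+1$. Thus 34 steps lead from $x$ to $x+m$. They give a generator of the fundamental group, which suffices by (P3).

Surgery in a thin neighborhood of the curve yields a sphere. It changes only the union $K$ of the facets that the curve meets, and it fixes the subcomplex $K_0\subset K$ of faces that the curve misses. Retriangulate the changed part relative to $K_0$, and extend the coloring by the theorem quoted above. Only finitely many configurations occur, so this adds $O(1)$ vertices. No edge is lost.

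Finally, we can increase the number of vertices by any sufficiently large amount without losing edges. For this, take balanced connected sums with iterated suspensions of even cycles and of the 9-vertex balanced 2-sphere. Starting with $m=n/d-O(1)$ gives the result.
\end{proof}

The following parts of Zheng's question remain open, together with finitely many cases with $d\in\{7,9,11\}$.

\begin{question}
Are there balanced $2$-neighborly $3$-spheres and $4$-spheres with arbitrarily large color sets of equal size? Is any of the spheres of Theorem \ref{main} polytopal?
\end{question}

\end{document}
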